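# A one-lemma proof of Weiss's theorem on non-unimodal level algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of A. J. Weiss's 2007 thesis says that six families of level algebras have non-unimodal Hilbert functions. We deduce it, for all values of the parameters, from one lemma on Hankel matrices with a short inductive proof. The argument works over every infinite field. It also gives non-unimodal level algebras of codimension 4 and type 2, a case the thesis left open.

## 1. Introduction

### Notation

Let $k$ be an infinite field. The ring $R=k[X_1,\dots,X_r]$ acts on $D=k[x_1,\dots,x_r]$ by contraction: $X^\alpha\circ x^\gamma$ is $x^{\gamma-\alpha}$ if $\gamma-\alpha\in\mathbb N^r$, and is $0$ otherwise. In characteristic zero, the rescaling $x^\gamma\mapsto x^\gamma/\gamma!$ turns contraction into the differentiation used in [W].

The only result we quote is Macaulay duality [IK, Appendix A]. For a nonzero subspace $W\subseteq D_j$, the algebra $R/\operatorname{Ann}W$ is level of socle degree $j$ and type $\dim W$, with Hilbert function
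$$h_W(d)=\dim (R_{j-d}\circ W).$$
Its codimension is $h_W(1)$.

A *box* is a set
$$P=[p_1,\dots,p_r]=\{\alpha\in\mathbb N^r:\alpha_l<p_l\text{ for all }l\},\qquad p_l\in\{1,2,\dots,\infty\},$$
with at least one $p_l$ infinite. The coordinate $l$ is *bounded* if $p_l<\infty$, and *free* otherwise. Let $P_d$ be the set of elements of $P$ with coordinate sum $d$, and let $\langle P_d\rangle\subseteq D_d$ be the span of the corresponding monomials. Since there is a free coordinate, $|P_d|$ is nondecreasing in $d$.

Given boxes $P,Q$ and positive integers $j,s,u$, take general forms
$$f_1,\dots,f_s\in\langle P_j\rangle,\qquad g_1,\dots,g_u\in\langle Q_j\rangle .$$
Here "general" means that the coefficients lie in a suitable nonempty Zariski-open set. Throughout, $V$ is the span of the $f_n$ and $U$ is the span of the $g_n$.

### The results

The table lists Weiss's six families [W, §8.3]. In the last four rows $2\le a\le b$, and in the last row $b\le c$.

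| Family | $P$ | $Q$ | $u$ | $m$ | Conditions |
|---|---|---|---|---|---|
| $F_1$ | $[a,\infty,\infty]$ | $\mathbb N^3$ | 1 | $a$ | $a\ge4$, $i\ge2a$ |
| $F_2$ | $[a,\infty,\infty]$ | $\mathbb N^3$ | 2 | $(a-1)/2$ | $a\ge7$ odd, $2i\ge 2a-3+\sqrt{2a^2+8a+7}$ |
| $G_1$ | $[a,b,\infty,\infty]$ | $[\infty,\infty,\infty,1]$ | 1 | $ab$ | $i\ge m+1$ |
| $G_2$ | $[\infty,a,b,\infty]$ | $[2,\infty,\infty,\infty]$ | 1 | $ab/2$ | $ab$ even, $i\ge m+2$ |
| $G_3$ | $[a,b,\infty,\infty]$ | $\mathbb N^4$ | 1 | $\binom{m+1}2<ab<\binom{m+2}2$ | $i\ge a+b-3$, $\frac{ab(2i-a-b+4)}2+\binom{m+3}3\le\binom{i+3}3$ |
| $H_1$ | $[a,b,c,\infty,\infty]$ | $[\infty,\infty,\infty,1,1]$ | 1 | $abc$ | $i\ge m$ |

Put $j=i+m$. Put $i'=i+3$ for $F_1,G_1,H_1$, and $i'=i+2$ for $F_2,G_2,G_3$. In every row $i'\le j$.

**Theorem 1** (the main theorem of [W], Theorem 8.16). *Take any row of the table and any $s$ with $s|P_{j-i'}|\ge|P_{i'}|$. Then $R/\operatorname{Ann}(V+U)$ is level of codimension $r$ and type $\min(s,|P_j|)+u$. Its Hilbert function satisfies*
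$$h(d)=|P_d|+u|Q_{j-d}|\qquad(i\le d\le i')$$
*and is not unimodal. More precisely,*

- *$h(i)>h(i+1)=h(i+2)<h(i+3)$ for $F_1,G_1,H_1$;*
- *$h(i)>h(i+1)<h(i+2)$ for $F_2,G_2,G_3$.*

Theorem 1 follows by counting monomials from two rank formulas.

**Theorem 2.** *Let $P,Q$ be boxes, and let $d+e=j$ with $d,e\ge0$.*

*(a) $\dim (R_e\circ V)=\min(s|P_e|,\,|P_d|)$.*

*(b) If no coordinate is bounded in both $P$ and $Q$, the image of $R_e\circ U$ in $D_d/\langle P_d\rangle$ has dimension $\min(u|Q_e|,\,|Q_d\setminus P|)$.*

**Corollary 3.** *There is a non-unimodal level algebra of codimension $r$ and type $t$ whenever*

*(a) $r=3$ and $t\ge5$; or (b) $r\ge4$ and $t\ge2$; or (c) $r\ge5$ and $t=1$.*

### Previous results

Level algebras of codimension at most 2 are unimodal by Macaulay's work, and so are Gorenstein algebras of codimension 3 [S]. Corollary 3(c) is due to Bernstein and Iarrobino [BI]. Zanello [Z1] found the first non-unimodal level algebra of codimension 3; it has type 28.

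Following Zanello's idea, Iarrobino proposed examples of small type and conjectured that they are non-unimodal. Weiss extended them to the six families above and gave Theorem 1 over an algebraically closed field of characteristic zero. He deduced Corollary 3 except for $(r,t)=(4,2)$. I know of no later proof of his theorem, and [Z2] still refers to the thesis for these ranges of $(r,t)$.

Weiss's key technical result is the case $s|P_e|\ge|P_d|$ of Theorem 2(a) [W, Theorems 6.13 and 6.14]. The case $P=\mathbb N^r$ of Theorem 2(a) is classical [I, FrL], as is the case $Q=\mathbb N^r$ of Theorem 2(b) [I]. The classical method uses sums of powers of linear forms. It does not apply to Weiss's forms $f_n$, because the curves defined by $X_l^{p_l}=0$ are not reduced. For results on a single form in characteristic zero, and on Artinian complete intersections, see [IK, Theorem 4.16] and [MMN, §2].

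Weiss's argument uses five ingredients:

1. a theory of "L-matrices" (Chapter 4);
2. a correlation inequality on products of chains (Proposition 5.7);
3. a Hall-type nonsingularity criterion (Theorem 5.11);
4. a row-deletion procedure that preserves the Hall condition (Theorem 6.13);
5. separate intersection arguments for the forms $g_n$ (Theorem 6.16, Propositions 7.2 and 7.3).

### What is new

The lemma of §2 replaces all five ingredients. The idea is to allow arbitrary down-closed sets of rows and columns. There is then always a variable whose rows and columns can be deleted without destroying down-closedness, so induction applies directly.

The proof also gives more: it works in every characteristic, it gives Theorem 2(a) in every degree, and it settles $(r,t)=(4,2)$, which I have not found in the literature. Finally, it closes a gap, because the criterion in item 3 is false as stated (see §6).

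Expanding a determinant along an extreme variable is already used in [W, Lemma 4.3], for a variable that occurs once. Finding an uncancelled term greedily is the idea behind acyclic matchings [FL, AFKL]. The formulation for arbitrary down-closed sets was suggested by the matching theorem of Frankl and Kupavskii [FK]. None of these results is used below.

## 2. The lemma

Fix a box $P$ and a free coordinate $v$. For each bounded coordinate $l$, put $\delta_l=\varepsilon_l-\varepsilon_v$, where $\varepsilon_1,\dots,\varepsilon_r$ are the unit vectors. Call a finite set $S\subseteq P$ *stable* if, for every bounded $l$,
$$\alpha\in S,\ \ \alpha_l>0\quad\Longrightarrow\quad\alpha-\delta_l\in S .$$
In terms of monomials, a bounded variable may always be replaced by $x_v$. For example, $P_d$ is stable.

Let $z_{n,\gamma}$, for $1\le n\le s$ and $\gamma\in P$, be independent indeterminates. Put $z_{n,\gamma}=0$ for $\gamma\notin P$.

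**Lemma.** *Let $A_1,\dots,A_s,B$ be stable. Let $M$ be the matrix with a row $(n,\alpha)$ for each $n$ and each $\alpha\in A_n$, a column for each $\beta\in B$, and entries $z_{n,\alpha+\beta}$. Then $M$ has maximal rank.*

*Proof.* We use induction on $|B|$. There is nothing to prove if $M$ has no rows or no columns, so assume that $B$ and, say, $A_1$ are nonempty. By stability, each contains an element whose bounded coordinates all vanish. Hence $(A_1+B)\cap P$ is nonempty. Choose $\gamma$ in this set with $\gamma_v$ minimal, and put
$$A'=\{\alpha\in A_1:\gamma-\alpha\notin B\},\qquad B'=\{\beta\in B:\gamma-\beta\notin A_1\}.$$

We claim that $A'$ is stable. Suppose that $\alpha\in A'$ and $\alpha_l>0$ for a bounded $l$, but $\alpha-\delta_l\notin A'$. Since $\alpha-\delta_l\in A_1$, this means that $\beta=\gamma-\alpha+\delta_l$ lies in $B$. The sum $\alpha+\beta=\gamma+\delta_l$ has smaller $v$-coordinate than $\gamma$, so it lies outside $P$. It agrees with $\gamma$ in every bounded coordinate except $l$. Therefore
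$$\alpha_l+\beta_l\ge p_l>\alpha_l,$$
so $\beta_l>0$. Stability of $B$ now gives $\gamma-\alpha=\beta-\delta_l\in B$, contradicting $\alpha\in A'$. This proves the claim. By symmetry, $B'$ is stable too.

The variable $z=z_{1,\gamma}$ occurs exactly once in each row $(1,\alpha)$ with $\alpha\in A_1\setminus A'$, exactly once in each column of $B\setminus B'$, and in no other row or column. After reordering rows and columns,
$$M=\begin{pmatrix}zI_\nu+N&*\\ *&M'\end{pmatrix},\qquad \nu=|B\setminus B'|\ge1,$$
where $z$ occurs only as shown and $M'$ is the matrix attached to $A',A_2,\dots,A_s,B'$. By induction, $M'$ has a nonzero maximal minor $\mu$, an empty minor being $1$. Adjoining the first $\nu$ rows and columns gives a maximal minor of $M$. Its coefficient of $z^\nu$ is $\mu$, so it is nonzero. ∎

## 3. Proof of Theorem 2

(a) Write $f_n=\sum_{\gamma\in P_j}z_{n,\gamma}x^\gamma$. For $\alpha$ of degree $e$ and $\beta$ of degree $d$, the coefficient of $x^\beta$ in $X^\alpha\circ f_n$ is $z_{n,\alpha+\beta}$. It vanishes unless both $\alpha$ and $\beta$ lie in $P$. Thus $R_e\circ V\subseteq\langle P_d\rangle$ is the row space of the matrix of the lemma, with $A_1=\dots=A_s=P_e$ and $B=P_d$. Some maximal minor is a nonzero polynomial, so it does not vanish for general coefficients.

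(b) Form the same matrix for the $g_n$ and the box $Q$. Passing to $D_d/\langle P_d\rangle$ deletes the columns that lie in $P$, leaving $B=Q_d\setminus P$. This set is stable for $Q$. Indeed, each $\beta\in B$ violates a bound of $P$ in some coordinate. By hypothesis that coordinate is free in $Q$, so subtracting $\delta_l$ does not decrease it. The lemma therefore applies again. ∎

## 4. Proof of Theorem 1

In every row of the table, no coordinate is bounded in both $P$ and $Q$, so Theorem 2 applies. We use it in finitely many degrees at once.

**Step 1: the size of $P_d$.** The box $P$ has exactly two free coordinates. Let $\Delta=\prod p_l$ and $q=\sum(p_l-1)$, both taken over the bounded coordinates. There are $\Delta$ choices for the bounded coordinates, and their sum $n$ has mean $q/2$. If $d\ge q-1$, each choice has $d+1-n$ completions to an element of $P_d$. Hence
$$|P_d|=\Delta\,(d+1-q/2)\qquad(d\ge q-1).\tag{1}$$

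This covers all $d\ge i$. For $F_1,F_2,G_1,H_1$ we have $i\ge\Delta>q$. For $G_2$ we have $i>ab/2\ge a+b-2=q$, because $(a-2)(b-2)\ge0$. For $G_3$, the inequality $i\ge q-1$ is a hypothesis.

**Step 2: there is room for the $g_n$.** We check that
$$|Q_i\setminus P|\ge u|Q_m|.\tag{2}$$

- $F_1$: We have $|Q_i\setminus P|=\binom{i-a+2}2$ and $|Q_m|=\binom{a+2}{2}$, and $i-a\ge a$.
- $F_2$: Inequality (2) reads $\binom{i-a+2}2\ge (a+1)(a+3)/4$. This is $(2i-2a+3)^2\ge2a^2+8a+7$, which holds by hypothesis.
- $G_1$: We have $|Q_i\cap P|\le ab=m$, while $|Q_i|-|Q_m|\ge m+2$.
- $G_2$: We have $|Q_i\cap P|\le2ab=4m$. Since $|Q_n|=(n+1)^2$, we also have $|Q_i|-|Q_m|\ge4m+8$.
- $G_3$: By (1), inequality (2) is the last condition in the table.
- $H_1$: The set $Q_i\cap P$ is empty because $i>q$, and $i\ge m$.

Increasing a free coordinate of $Q$ by one maps $Q_d\setminus P$ injectively into $Q_{d+1}\setminus P$. So (2) gives $|Q_d\setminus P|\ge u|Q_{j-d}|$ for $i\le d\le j$.

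**Step 3: the Hilbert function.** Put $e=j-d$. For $d\le i'$ we have
$$s|P_e|\ge s|P_{j-i'}|\ge|P_{i'}|\ge|P_d|,$$
so $R_e\circ V=\langle P_d\rangle$ by Theorem 2(a). For $d\ge i$, Step 2 and Theorem 2(b) show that $R_e\circ U$ has dimension $u|Q_e|$ modulo $\langle P_d\rangle$. Therefore
$$h(d)=|P_d|+u|Q_e|\qquad(i\le d\le i').$$

Taking $d=1$ in the first statement gives codimension $|P_1|=r$. Taking $d=j$ in the second shows that $\dim U=u$ and $U\cap V=0$. The type is therefore $\min(s,|P_j|)+u$.

By (1), for $i\le d<i'$,
$$h(d+1)-h(d)=\Delta-u\bigl(|Q_e|-|Q_{e-1}|\bigr).$$
As $d$ runs through $i,i+1,\dots$, the number $e$ runs through $m,m-1,\dots$. The differences are:

| Family | $h(d+1)-h(d)$ | Successive values |
|---|---|---|
| $F_1,G_1,H_1$ | $m-(e+1)$ | $-1,\ 0,\ 1$ |
| $F_2$ | $(2m+1)-(2e+2)$ | $-1,\ 1$ |
| $G_2$ | $2m-(2e+1)$ | $-1,\ 1$ |
| $G_3$ | $ab-\binom{e+2}2$ | negative, positive |

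This proves Theorem 1. ∎

For example, $F_1$ with $(a,i,s)=(21,42,4)$ gives type 5 and the values $946,945,945,946$. The family $G_1$ with $(a,b,i,s)=(3,4,13,2)$ gives type 3 and the values $229,228,228,229$. Both agree with the computer calculations reported in [W].

## 5. Proof of Corollary 3

**Codimension 3, type $t\ge5$.** Use $F_1$ with $a=\max(21,t)$, $i=2a$ and $s=t-1\ge4$. The condition on $s$ holds because
$$4|P_{a-3}|-|P_{2a+3}|=4\binom{a-1}2-\frac{a(3a+9)}2=\frac{a^2-21a+8}2>0 .$$
Since $s\le j\le|P_j|$, the type is $s+1=t$.

**Codimension 4, type $t\ge2$.** Use the data of $G_1$ with $a=b=\max(4,t)$, $i=a^2+1$ and $s=t$. We save one generator by adding $g_1$ to $f_1$:
$$W=\operatorname{span}(f_1+g_1,\ f_2,\ \dots,\ f_t).$$

The form $g_1$ does not involve $x_4$, so $X_4\circ W$ is spanned by the $t$ forms $X_4\circ f_n$. These are general elements of $\langle P_{j-1}\rangle$, because $X_4$ maps $\langle P_j\rangle$ onto $\langle P_{j-1}\rangle$. They are independent, since $t\le j\le|P_{j-1}|$. Hence $\dim W=t$.

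Let $d\le i+3$ and $e=j-d$. By (1), and because $a^2-a\ge10$,
$$t|P_{e-1}|\ \ge\ 2|P_{a^2-4}|=2a^2(a^2-a-2)\ \ge\ a^2(a^2-a+6)=|P_{a^2+4}|\ \ge\ |P_d| .$$
In particular, $s=t$ satisfies the hypothesis of Theorem 1. Theorem 2(a), applied to the forms $X_4\circ f_n$, gives
$$R_e\circ W\supseteq R_{e-1}\circ(X_4\circ W)=\langle P_d\rangle .$$
Each $R_e\circ f_n$ lies in $\langle P_d\rangle$, so
$$R_e\circ W=\langle P_d\rangle+R_e\circ g_1=R_e\circ(V+U).$$
Thus $h_W$ agrees with $h_{V+U}$ in all degrees up to $i+3$. By Theorem 1, $R/\operatorname{Ann}W$ has codimension 4 and is not unimodal.

For $t=2$, the socle degree is 33, and the values in degrees 17 to 20 are $393,392,392,393$.

**Codimension 5, type 1.** For completeness we verify the example of [BI]. Let $V$ be spanned by two general forms $f_1,f_2\in k[x_1,x_2,x_3]_{15}$, and let $W$ be spanned by $x_4f_1+x_5f_2$. Let $d+e=16$ with $d,e>0$.

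Contracting by forms $\theta\in k[X_1,X_2,X_3]_e$ gives the elements $x_4(\theta\circ f_1)+x_5(\theta\circ f_2)$. They form a space of dimension $h_V(e)$. Contracting by the other monomials of degree $e$ gives $R_{e-1}\circ V$, which has dimension $h_V(d)$ and meets the first space in $0$. So $h_W(d)=h_V(d)+h_V(16-d)$.

By Theorem 2(a), $h_V$ takes the values $36,45,55$ in degrees $7,8,9$. Hence $h_W$ takes the values $91,90,91$ there.

**Higher codimension.** Add $x_{r+1}^j$ to one element of a basis of $W$. The type is unchanged. For $0<d<j$, the space of contractions of degree $d$ gains exactly one basis element, $x_{r+1}^d$. So the codimension rises by one and the dips found above persist. Iterating gives (b) and (c). ∎

## 6. Two remarks on the thesis

Neither remark is needed for the proofs above.

**The L-matrix criterion.** Theorem 5.11 of [W] says that a square "L-matrix with $\mathcal G_Q$ pattern" is nonsingular if every coordinatewise down-closed set of labels contains at least as many rows as columns. Consider
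$$\begin{pmatrix}0&0&w&x\\ w&x&0&0\\ 0&z&0&y\\ z&0&y&0\end{pmatrix},$$
with row labels $1000,\ 0100,\ 0010,\ 0001$ and column labels $0101,\ 0110,\ 1001,\ 1010$.

The labels are in the required orders. Each variable moves to the left as one goes down. An entry is nonzero exactly when its row label is coordinatewise at most its column label. So this is an L-matrix with $\mathcal G_{(1,1,1,1)}$ pattern, the other blocks being empty, as the definition permits.

The nonzero positions $(1,3),(2,2),(3,4),(4,1)$ form a perfect matching, so the condition on down-closed sets holds. But the matrix annihilates $(xy,-wy,-xz,wz)^{\mathsf T}$. Thus the criterion, which is invoked in the proof of [W, Theorem 6.13], fails in general.

**The free coordinate.** The wording of [W, Theorem 6.13] also allows every coordinate to be bounded, although the six families never use this case. There the statement is false. Two general squarefree quartics in five variables have the form $f_n=L_n\circ x_1\cdots x_5$ with $L_n\in R_1$. Since $L_2\circ f_1=L_1\circ f_2$, their ten first derivatives do not span the ten squarefree cubics. So the free coordinate in Theorem 2 cannot be dropped.
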